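# Strong Markushevich bases without the norming hypothesis, and with bound 1+ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terenzi and Vershynin proved that every norming M-basis of a separable Banach space has a strong block perturbation. We remove the norming hypothesis. We also prove that, for every ε>0, every separable Banach space has a strong 1-norming M-basis bounded by 1+ε. Its vectors and functionals can be given the same linear spans as those of any prescribed 1-norming M-basis.

## 1. Introduction

Throughout, $X$ is an infinite-dimensional separable Banach space, real or complex. An *M-basis* is a biorthogonal system $(x_n,x_n^*)_{n\ge1}$ whose vectors have dense span and whose functionals separate points. It is called

- *strong* if $x\in\overline{\operatorname{span}}\{x_n^*(x)x_n:n\ge1\}$ for every $x\in X$;
- *$C$-bounded* if $\|x_n\|\|x_n^*\|\le C$ for all $n$;
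- *$c$-norming* if $c\|x\|\le\sup\{|f(x)|:f\in\operatorname{span}\{x_n^*\},\ \|f\|\le1\}$ for all $x$, and *norming* if this holds for some $c>0$.

A biorthogonal system $(z_n,z_n^*)$ is a *block perturbation* of $(x_n,x_n^*)$ if $\mathbb N$ splits into successive finite intervals on each of which the two systems have the same span of vectors and the same span of functionals.

### Known results

**Strong perturbations.** Terenzi [T90, T94] proved that every norming M-basis has a strong block perturbation. Vershynin [V00, Theorem 3.2] simplified and generalized this: for a suitable partition, all "flattened" perturbations of a norming M-basis are strong. The norming hypothesis is a real restriction, since every separable space that is not quasi-reflexive has a non-norming M-basis ([DL]; see [HR, §2]).

**Bounds.** Ovsepian and Pełczyński [OP] constructed a bounded M-basis in every $X$. Pełczyński [P] and Plichko [Pl] obtained the bound $1+\varepsilon$. Vershynin [V99] obtained $\|x_n\|\|x_n^*\|\le1+\varepsilon_n$ whenever $\sum\varepsilon_n^2=\infty$. Such bounds do not imply strongness, even in $\ell_2$ [Ts]. Whether the bound $1$ is always attainable is the open Auerbach basis problem.

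**Both properties.** Terenzi [T94] constructed in every $X$ a bounded strong norming M-basis that is also a Steinitz basis. He later obtained bounded systems in which every expansion converges after a rearrangement depending on the vector, first with brackets [T98] and then without them [T06]. To my knowledge, no previous construction gives strongness together with a bound arbitrarily close to $1$.

### New results

A *flag* in a $d$-dimensional normed space $E$ is a chain of subspaces $W_0\subset\dots\subset W_d=E$ with $\dim W_k=k$. Call a basis $(z_n)_{n\in I}$ of $E$ *$\delta$-close* to the flag if for every $A\subset I$ there is an operator $R:E\to E$ with
$$\|R\|\le\delta,\qquad \operatorname{span}\{z_n:n\in A\}=(\mathrm{Id}+R)W_{|A|}.$$
Such bases exist for every flag and every $\delta>0$ (§3.3).

**Theorem A.** *Every M-basis $(x_n,x_n^*)$ of $X$ has a strong block perturbation.*

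*More precisely, there are successive intervals $I_m$ partitioning $\mathbb N$, flags in the spaces $\operatorname{span}\{x_n:n\in I_m\}$, and numbers $\delta_m>0$ with the following property. Every block perturbation on these intervals whose $m$-th block is $\delta_m$-close to the $m$-th flag for all $m$ is strong. After rescaling, these perturbations are flattened in the sense of [V00].*

**Theorem B.** *Let $(x_n,x_n^*)$ be a $1$-norming M-basis of $X$, and let $(\varepsilon_m)_{m\ge0}\subset(0,1)$ tend to $0$. There are an M-basis $(z_n,z_n^*)$ and integers $0=r_0<r_1<\cdots$ such that:*

1. *$\operatorname{span}\{z_n\}=\operatorname{span}\{x_n\}$ and $\operatorname{span}\{z_n^*\}=\operatorname{span}\{x_n^*\}$.*
2. *$\|z_n\|=1$ and $\|z_n^*\|\le1+\varepsilon_m$ for $r_m<n\le r_{m+1}$.*
3. *For every $x\in X$ and $m\ge0$ there are scalars $\sigma_n$ with $|\sigma_n|\le\varepsilon_m$, nonnegative if $X$ is real, such that*
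$$\Big\|x-\sum_{n\le r_m}z_n^*(x)z_n-\sum_{n=r_m+1}^{r_{m+1}}\sigma_nz_n^*(x)z_n\Big\|\le11\operatorname{dist}\big(x,\operatorname{span}\{z_n\}_{n\le r_m}\big)+\varepsilon_m\|x\|.$$

*In particular, $(z_n,z_n^*)$ is strong.*

**Corollary C.** *For every $\varepsilon>0$, every $X$ has a strong $1$-norming M-basis with*
$$\|z_n\|=1,\qquad\|z_n^*\|\le1+\varepsilon,\qquad\|z_n^*\|\to1.$$
*If $X^*$ is separable, the span of the $z_n^*$ can be made norm dense. If $X$ is real, the basis also has the two further properties obtained in [T94]:*

- *every $x$ lies in the closed convex hull of the finite subsums of $\sum z_n^*(x)z_n$;*
- *(Steinitz property) for all $x\in X$ and $f\in X^*$, some rearrangement of $\sum z_n^*(x)f(z_n)$ converges to $f(x)$.*

The two theorems cannot be merged into one statement about block perturbations: some norming M-basis of $\ell_2$ has no bounded block perturbation [V00, §4]. We do not control the growth of $r_m$, so we claim no prescribed rate as in [V99]. Nor do we claim the norm convergence after rearrangement of [T98, T06].

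The two lemmas of §2 are versions of the compactness arguments behind Terenzi's "representing indices", as presented in [V00]. Spreading a badly bounded pair over many well bounded pairs is the idea of [OP], and Dvoretzky's theorem is used for related purposes in [P, T94]. The main new ingredients are Lemma 3 and Proposition 4 for Theorem A, and Lemmas 5 and 6 for Theorem B.

## 2. Two compactness lemmas

We write $B_X$ for the closed unit ball. The *projection of* a finite biorthogonal system $(y_j,y_j^*)$ is the map $x\mapsto\sum y_j^*(x)y_j$.

**Lemma 1.** *Let $\emptyset\ne S\subset B_{X^*}$, let $\nu(y)=\sup_{f\in S}|f(y)|$, and let $V\subset X$ be a finite-dimensional subspace. There is a finite nonempty $S_0\subset S$ such that*
$$\nu(y)\le2\max_{f\in S_0}|f(y)|+3\operatorname{dist}(y,V)\qquad(y\in X).$$

*Proof.* The seminorm $\nu$ induces a norm on $V/(V\cap\ker\nu)$. Compactness of its unit sphere gives a finite $S_0$ with $\nu\le2\max_{S_0}|f|$ on $V$. For every $v\in V$,
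$$\nu(y)\le\nu(v)+\|y-v\|\le2\max_{S_0}|f(y)|+3\|y-v\|.\qquad\square$$

**Lemma 2.** *Let $P$ be a bounded finite-rank projection with range $V$, let $D_0$ be dense in $\ker P$, and let $\delta>0$. There is a finite $\Omega\subset D_0$ such that*
$$\operatorname{dist}(x-Px,\Omega)\le2\operatorname{dist}(x,V)+\delta\qquad(x\in B_X).$$

*Proof.* By compactness, choose $\Omega$ so that $\operatorname{dist}(u,\Omega)\le\operatorname{dist}(u,\ker P)+\delta$ for all $u\in V$ with $\|u\|\le2+\|P\|$. Given $x\in B_X$, let $v\in V$ be a nearest point to $x$, and put $u=v-Px$. Then $\|u\|\le2+\|P\|$, and $u$ is at distance $\operatorname{dist}(x,V)$ from $x-Px\in\ker P$. The triangle inequality finishes the proof. $\square$

## 3. Proof of Theorem A

Fix an arbitrary M-basis $(x_n,x_n^*)$. For finite $I\subset\mathbb N$, let $P_I$ be the projection of $(x_n,x_n^*)_{n\in I}$ and let $E_I$ be its range. Write $P_n=P_{[1,n]}$ and $V_n=E_{[1,n]}$, with $P_0=0$. The span of $\{x_i:i>n\}$ is dense in $\ker P_n$. Put
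$$F=\operatorname{span}\{x_n^*\},\qquad|x|_F=\sup\{|f(x)|:f\in F\cap B_{X^*}\}.$$
The norm $|\cdot|_F$ need not be equivalent to $\|\cdot\|$. By Hahn–Banach,
$$\operatorname{dist}(x,\ker P_n)\le|x|_F\qquad(x\in X,\ n\ge0).\tag{1}$$

### 3.1. Sparse blocks of fixed dimension

**Lemma 3.** *Let $J_1<J_2<\cdots$ be finite intervals, let $M_0\subset\mathbb N$ be infinite, and let $k\ge1$. For $j\in M_0$ let $U_j\subset E_{J_j}$ be a $k$-dimensional subspace. For $M\subset M_0$ define the closed subspace*
$$Z_M=\Big\{x:\ P_{J_j}x\in U_j\text{ for }j\in M,\quad x_n^*(x)=0\text{ for }n\notin\bigcup_{j\in M}J_j\Big\}.$$
*Then there is an infinite $L\subset M_0$ such that $\sum_jP_{J_j}x$ converges weakly to $x$ for every $x\in Z_L$.*

*Proof.* Write $Q_j=P_{J_j}$, $T_j=\mathrm{Id}-\sum_{i\le j}Q_i$ and $B=B_{X^*}$. For infinite $M\subset M_0$ put
$$G_M=\{f\in X^*:f(T_jx)\to0\text{ for all }x\in Z_M\},\qquad K_M=\overline{G_M\cap B}^{\,w^*}.$$
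Each $G_M$ is a linear subspace containing $F$. We need an $L$ with $G_L=X^*$.

If $L\setminus M$ is finite, then $T_jZ_L\subset Z_M$ for large $j$. Since $T_iT_j=T_i$ for $i\ge j$, it follows that
$$G_M\subset G_L\quad\text{and}\quad K_M\subset K_L\qquad\text{whenever }L\setminus M\text{ is finite}.\tag{2}$$

**Claim.** *Every infinite $M\subset M_0$ has an infinite subset $L$ with $K_M\subset G_L$.*

For $j\in M$, give $U_j$ the quotient norm of the surjection $Q_j:Z_M\to U_j$. Choose an Auerbach basis $u_{j,1},\dots,u_{j,k}$ for this norm. For $x\in Z_M$, the coordinates of $Q_jx$ in this basis have modulus at most $\|x\|$. Hence
$$|f(Q_jx)|\le\|x\|\sum_{i\le k}|f(u_{j,i})|\qquad(x\in Z_M,\ f\in X^*).\tag{3}$$
If $f\in G_M$, then $f\circ Q_j\to0$ pointwise on $Z_M$. By uniform boundedness,
$$\sup_{j,i}|f(u_{j,i})|\le\sup_j\|f\circ Q_j|_{Z_M}\|<\infty.$$

Let $\Phi\subset G_M$ be the linear span of a countable weak\* dense subset of $G_M\cap B$. By diagonalization there is an infinite $M'\subset M$ such that $c_i(f)=\lim_{j\in M'}f(u_{j,i})$ exists for all $f\in\Phi$ and $i\le k$. Put
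$$\Phi_0=\bigcap_{i\le k}\ker c_i,\qquad\nu(y)=\sup\{|f(y)|:f\in\Phi_0\cap B\}.$$

We choose $j_1<j_2<\cdots$ in $M'$ and finite sets $S_s\subset\Phi_0\cap B$ inductively. First choose $j_s$ so large that
$$\sum_{i\le k}|f(u_{j_s,i})|\le2^{-s}\qquad(f\in S_1\cup\dots\cup S_{s-1}).$$
Then obtain $S_s$ from Lemma 1, applied to $\nu$ and $V_{n_s}$, where $n_s=\max J_{j_s}$. Put $L=\{j_s:s\ge1\}$.

Let $x\in Z_L\subset Z_M$ and $f\in S_s$. Since $f\in G_M$, (3) gives
$$|f(T_{j_s}x)|=\Big|\sum_{t>s}f(Q_{j_t}x)\Big|\le2^{-s}\|x\|.$$
Also $x-T_{j_s}x\in V_{n_s}$. Therefore
$$\nu(T_{j_s}x)\le2^{1-s}\|x\|+3\operatorname{dist}(x,V_{n_s})\to0.$$
As $T_jx=T_{j_s}x$ for $j_s\le j<j_{s+1}$, we get $\nu(T_jx)\to0$.

Since $\Phi_0$ has finite codimension in $\Phi$, the norm closures satisfy $\overline\Phi=\overline{\Phi_0}\oplus H$ for some finite-dimensional $H\subset\Phi$, and this direct sum is topological. We have shown that $f(T_jx)\to0$ uniformly for $f$ in the unit ball of $\overline{\Phi_0}$. The same holds on the unit ball of $H$, because $H\subset G_M$ is finite-dimensional. So the convergence is uniform on $\Phi\cap B$, and hence on its weak\* closure $K_M$. This proves the Claim.

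Now let $O_1,O_2,\dots$ be a base of the weak\* topology of $B$. Choose infinite sets $M_0\supset M_1\supset\cdots$ so that $K_{M_i}$ meets $O_i$ whenever this is possible for some infinite subset of $M_{i-1}$. Take an infinite $M\subset M_0$ with every $M\setminus M_i$ finite, and take $L\subset M$ from the Claim.

Suppose $K_L$ meets $O_i$. By (2), $K_{L\cap M_{i-1}}=K_L$. So $K_{M_i}$ meets $O_i$, and by (2) so does $K_M$. Since $K_M$ is closed, this shows that $K_L\subset K_M\subset G_L$.

Thus $G_L\cap B=K_L$ is weak\* closed. By the Krein–Šmulian theorem, $G_L$ is weak\* closed. It contains the weak\* dense subspace $F$, so $G_L=X^*$. $\square$

### 3.2. The flags

**Proposition 4.** *There are integers $0=r_0<r_1<\cdots$ and flags $(W_{m,k})_k$ in $E_{I_m}$, where $I_m=(r_{m-1},r_m]$, with the following property. For any integers $0\le k_m\le|I_m|$, if $x\in X$ satisfies $P_{I_m}x\in W_{m,k_m}$ for all $m$, then*
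$$x\in Y:=\overline{\operatorname{span}}\bigcup_mW_{m,k_m}.$$
*Moreover, $W_{m,|I_m|-1}=E_{I_m}\cap\ker x_{r_m}^*$.*

*Proof.* Let $(v_i)$ be dense in $X$. By (1), we can choose finite intervals $J_1<J_2<\cdots$ and linearly independent vectors $w_{j,1},\dots,w_{j,j}\in E_{J_j}$ such that
$$\|v_i-w_{j,i}\|<|v_i|_F+1/j\qquad(i\le j).\tag{4}$$
Independence is arranged by enlarging $J_j$ and perturbing slightly. Put $U_{j,k}=\operatorname{span}\{w_{j,1},\dots,w_{j,k}\}$ for $k\le j$.

Apply Lemma 3 successively for $k=1,2,\dots$. This gives infinite sets $L_1\supset L_2\supset\cdots$, with $\min L_k\ge k$, such that $L_k$ satisfies its conclusion for the spaces $(U_{j,k})_j$.

Given $r_{m-1}$, choose $j_m\in L_m$ with $\min J_{j_m}>r_{m-1}$. By Lemma 2, choose $t_m\ge\max J_{j_m}$ so that
$$\operatorname{dist}\big(x-P_{r_{m-1}}x,\ E_{(r_{m-1},t_m]}\big)\le2\operatorname{dist}(x,V_{r_{m-1}})+1/m\qquad(x\in B_X).\tag{5}$$
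By Lemma 1 with $S=F\cap B_{X^*}$, choose $r_m>t_m$ so that
$$|y|_F\le3\operatorname{dist}(y,V_{t_m})\qquad(y\in\ker P_{r_m}).\tag{6}$$
Take any flag in $E_{I_m}$ that refines the chain
$$U_{j_m,1}\subset\dots\subset U_{j_m,m}\subset E_{(r_{m-1},t_m]}\subset E_{(r_{m-1},r_m-1]}.$$

Let $x$ and $(k_m)$ be as in the statement, with $\|x\|\le1$. Put $y_m=x-P_{r_m}x$. Since $P_{r_m}x\in Y$, we have $\operatorname{dist}(x,Y)=\operatorname{dist}(y_m,Y)$ for every $m$.

*Case 1: $k_m\ge t_m-r_{m-1}$ for infinitely many $m$.* For these $m$ we have $E_{(r_{m-1},t_m]}\subset Y$. So (5) gives $x\in Y$.

*Case 2: $k_m<t_m-r_{m-1}$ for all large $m$, and $(k_m)$ is unbounded.* For large $m$ we have $P_{r_m}x\in V_{t_m}$. By (6),
$$|y_m|_F\le3\operatorname{dist}(x,V_{t_m})\to0.$$
For each $i$ there are infinitely many $m\ge i$ with $k_m\ge i$, and for these $w_{j_m,i}\in Y$. By (4), $\operatorname{dist}(v_i,Y)\le|v_i|_F$. By density, $\operatorname{dist}(v,Y)\le|v|_F$ for every $v\in X$. Taking $v=y_m$ gives $x\in Y$.

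*Case 3: $k_m\le k$ for all $m$, for some $k\ge1$.* For $m>k$ we have $j_m\in L_k$ and $P_{I_m}x\in U_{j_m,k}$. So $y_k$ belongs to the space $Z_{L_k}$ of Lemma 3. It is therefore the weak sum of the vectors $P_{I_m}x\in Y$, $m>k$. Hence $y_k\in Y$ and $x\in Y$. $\square$

### 3.3. From flags to bases

**Existence of $\delta$-close bases.** Let $W_k=\operatorname{span}\{e_1,\dots,e_k\}$, $k\le d$, be a flag. For small $s>0$, consider the basis
$$z_l=\sum_{j=1}^d(ls)^{j-1}e_j\qquad(1\le l\le d).$$
Let $|A|=k$ and $i\le k$. Vandermonde matrices are invertible, so there are $\alpha_l$ ($l\in A$), independent of $s$, with $\sum_{l\in A}\alpha_ll^{j-1}=\delta_{ij}$ for $j\le k$. Then
$$s^{1-i}\sum_{l\in A}\alpha_lz_l=e_i+O(s).$$
Let $Re_i$ be this $O(s)$ term for $i\le k$, and let $Re_i=0$ for $i>k$. For small $s$ we have $\|R\|\le\delta$ and $(\mathrm{Id}+R)W_k=\operatorname{span}\{z_l:l\in A\}$.

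Any choice of bases of the spaces $E_{I_m}$ defines a block perturbation: compose their coordinate functionals with $P_{I_m}$.

**Strongness.** Use the flags of Proposition 4, and put
$$\delta_m=2^{-m-1}\big(\|P_{I_m}\|\,\|x_{r_m}\|\,\|x_{r_m}^*\|\big)^{-1}.$$
Let $(z_n,z_n^*)$ be a block perturbation as in Theorem A, and let $x\in X$. Put $A_m=\{n\in I_m:z_n^*(x)\ne0\}$ and $k_m=|A_m|$. Let $R_m$ be the operator associated with $A_m$ by $\delta_m$-closeness.

The operator $T=\mathrm{Id}+\sum_mR_mP_{I_m}$ satisfies $\|T-\mathrm{Id}\|\le1/2$, so it is invertible. For $x'=T^{-1}x$,
$$(\mathrm{Id}+R_m)P_{I_m}x'=P_{I_m}x=\sum_{n\in A_m}z_n^*(x)z_n\in(\mathrm{Id}+R_m)W_{m,k_m}.$$
Thus $P_{I_m}x'\in W_{m,k_m}$ for all $m$. By Proposition 4, $x'$ lies in the closed span of the spaces $W_{m,k_m}$. Applying $T$ shows that $x$ lies in the closed span of $\{z_n:z_n^*(x)\ne0\}$.

**Flattening.** For $n\in I_m$, let $R$ be associated with $A=I_m\setminus\{n\}$. The nonzero functional $x_{r_m}^*\circ(\mathrm{Id}+R)^{-1}P_{I_m}$ vanishes on every $z_i$ with $i\ne n$. After rescaling the pair $(z_n,z_n^*)$, it therefore equals $z_n^*$. Then
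$$\|z_n^*-x_{r_m}^*\|\le2\delta_m\|P_{I_m}\|\|x_{r_m}^*\|=2^{-m}/\|x_{r_m}\|.$$
This is the flattening condition of [V00, Definition 3.1]. Theorem A is proved. $\square$

## 4. Proof of Theorem B

Put $D=\operatorname{span}\{x_n\}$ and $F=\operatorname{span}\{x_n^*\}$, where $F$ is now $1$-norming. This gives the following extension property.

**(E)** *For every $\delta>0$, every functional $\varphi$ on a finite-dimensional subspace $E\subset X$ extends to some $f\in F$ with $\|f\|\le(1+\delta)\|\varphi\|$.*

Indeed, the restrictions of $F\cap B_{X^*}$ form an absolutely convex set, which is dense in $B_{E^*}$ by the bipolar theorem. Such a set contains the open unit ball.

We also use three classical theorems, valid over both scalar fields.

- **Dvoretzky** [DJT, Ch. 19]. For all $n$ and $\delta>0$, every infinite-dimensional normed space has a subspace $(1+\delta)$-isomorphic to $\ell_2^n$.
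- **Krein–Krasnosel'skii–Milman** [LT, Lemma 2.c.8]. If $E,H\subset X$ are finite-dimensional subspaces with $\dim H>\dim E$, then some nonzero $h\in H$ satisfies $\operatorname{dist}(h,E)=\|h\|$.
- **Giesy, Pisier** [DJT, Ch. 13]. For a Banach space $Z$, either $Z$ has subspaces $(1+\delta)$-isomorphic to $\ell_1^n$ for all $n$ and $\delta>0$, or $Z^*$ has type $q>1$. In the latter case there is a constant $T$ such that $\min_\pm\|\sum_{i\le N}\pm f_i\|\le TN^{1/q}\max_i\|f_i\|$ for all $N$ and all $f_i\in Z^*$.

### 4.1. Biorthogonal simplices

**Lemma 5.** *Let $0<\eta<1$ and $C_\eta=(10/\eta)^{1/2}$. Let $E\subset X$ and $G\subset X^*$ be finite-dimensional subspaces. For every sufficiently large $N$ there are $h_1,\dots,h_N\in D$ annihilated by $G$, and $h_1^*,\dots,h_N^*\in F$ vanishing on $E$, such that:*

1. *$h_i^*(h_j)=\delta_{ij}-1/N$, $\ \sum_ih_i=0$ and $\sum_ih_i^*=0$;*
2. *$\|h_i\|\le1+\eta$ and $\|h_i^*\|\le1+\eta$;*
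3. *$\|\sum a_ih_i\|\le C_\eta(\sum|a_i|^2)^{1/2}$ for all scalars $a_i$.*

*Proof.* Let $D_G$ be the subspace of $D$ annihilated by $G$. Apply the Giesy–Pisier alternative to $X/E$.

*Case 1: $X/E$ contains almost isometric copies of every $\ell_1^n$.* Put $\rho=\eta/10$, take $N$ with $(\rho N)^{-1/2}\le\eta$, and let $\Gamma=\{-1,0,1\}^N$. There are vectors $e_\omega\in D_G\cap B_X$, $\omega\in\Gamma$, such that
$$\operatorname{dist}\Big(\sum a_\omega e_\omega,E\Big)\ge(1-\rho)\sum|a_\omega|\quad\text{for all scalars }a_\omega.\tag{7}$$
To see this, note that the image of $D\cap B_X$ is dense in $B_{X/E}$. So $D\cap B_X$ contains arbitrarily long finite families satisfying this lower estimate. Split such a family into groups of size $\dim G+1$. In each group, take a linear combination annihilated by $G$ whose coefficients have $\ell_1$-norm one.

Let $\pi$ be the probability on $\Gamma$ under which the coordinates $\omega_i$ are independent, and each takes each of the values $1,-1$ with probability $\rho/2$. Define
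$$g_i=\rho^{-1}\sum_{\omega\in\Gamma}\pi(\omega)\,\omega_i\,e_\omega.$$
Then $\|g_i\|\le1$, and
$$\Big\|\sum a_ig_i\Big\|\le\rho^{-1}\,\mathbb E\Big|\sum a_i\omega_i\Big|\le\rho^{-1/2}\Big(\sum|a_i|^2\Big)^{1/2}.\tag{8}$$

For $i<j$ put $\psi_{ij}(\omega)=\omega_i\mathbf 1_{\{\omega_j=0\}}-\omega_j\mathbf 1_{\{\omega_i=0\}}$. Then $|\psi_{ij}|\le1$ and
$$\mathbb E[\psi_{ij}\,\omega_l]=\rho(1-\rho)(\delta_{il}-\delta_{jl}).$$
By (7) and (E), there is $\varphi_{ij}\in F$ vanishing on $E$ with
$$\varphi_{ij}(e_\omega)=\frac{\psi_{ij}(\omega)}{1-\rho},\qquad\|\varphi_{ij}\|\le\frac{1+\rho}{(1-\rho)^2}\le1+\eta.$$
Set $\varphi_{ji}=-\varphi_{ij}$ and $\varphi_{ii}=0$. Then $\varphi_{ij}(g_l)=\delta_{il}-\delta_{jl}$ for all $i,j,l$. Define
$$h_i=g_i-\frac1N\sum_jg_j,\qquad h_i^*=\frac1N\sum_j\varphi_{ij}.$$
Antisymmetry gives $\sum h_i^*=0$, and the rest of assertion 1 is immediate. Assertions 2 and 3 follow from (8) and the bound on $\varphi_{ij}$, because subtracting the mean from $(a_i)$ does not increase its $\ell_2$-norm.

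*Case 2: $E^\perp=(X/E)^*$ has type $q>1$.* Take $N$ with $N^{-1/2}\le\eta$ and $2TN^{1/q-1}\le\eta/2$. Let $\delta>0$ be small, depending on $N$ and $\eta$.

By Dvoretzky's theorem, there is a subspace $H\subset D_G$ of dimension $N+\dim E$ with a Hilbert norm satisfying $\|h\|\le|h|_2\le(1+\delta)\|h\|$. Apply the Krein–Krasnosel'skii–Milman theorem to successive orthogonal complements in $H$. This gives orthonormal vectors $g_1,\dots,g_N$ with
$$\operatorname{dist}(g_i,E)=\|g_i\|\ge(1+\delta)^{-1}.$$
By (E), choose $f_i\in F\cap E^\perp$ with $f_i(g_i)=1$ and $\|f_i\|\le(1+\delta)^2$. Bessel's inequality gives
$$\sum_{j\ne i}|f_i(g_j)|^2\le(1+\delta)^4-1.$$
So the matrix $(f_i(g_j))$ tends to the identity as $\delta\to0$. For small $\delta$, inverting it gives functionals $g_i^*\in F\cap E^\perp$ biorthogonal to $(g_i)$, with $\|g_i^*\|\le1+\eta/2$.

By the type estimate, we can change the signs of some pairs $(g_i,g_i^*)$ so that $\|N^{-1}\sum g_i^*\|\le\eta/2$. Now put
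$$h_i=g_i-\frac1N\sum_jg_j,\qquad h_i^*=g_i^*-\frac1N\sum_jg_j^*.$$
These satisfy assertions 1–3, with constant $1$ in assertion 3. $\square$

### 4.2. A finite-dimensional lemma

The next lemma is a quantitative version of the Vandermonde construction in §3.3. For each vector $u$ it finds a level $k$ such that the coordinates of $u$ beyond $k+1$ are negligible, while small multiples of the terms of $u$ can approximate any bounded vector supported in the first $k$ coordinates.

**Lemma 6.** *Let $Y$ be a normed space with basis $y_1,\dots,y_d$ and coordinate functionals $y_j^*$. Put $Y_k=\operatorname{span}\{y_1,\dots,y_k\}$ and $Y_0=\{0\}$. Given $R,\gamma>0$, there is a basis $b_1,\dots,b_d$ of $Y$, with $\|b_l\|\le\gamma$, having the following property. For every $u=\sum\beta_lb_l$ with $\|u\|\le R$ there is $k\in\{0,\dots,d\}$ such that:*

*(a) $\|\sum_{j\ge k+2}y_j^*(u)y_j\|\le\gamma$.*

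*(b) For every $w\in Y_k$ with $\|w\|\le R$ there are scalars $\lambda_l$, nonnegative in the real case, with*
$$\max_l|\lambda_l|\le\gamma,\qquad\sum_l|\lambda_l||\beta_l|^{1/2}\le\gamma,\qquad\Big\|w-\sum_l\lambda_l\beta_lb_l\Big\|\le\gamma.$$

*Proof.* For small $s\in(0,1)$ put $s_1=s$, $s_{j+1}=s_j^4$, and
$$b_l=\sum_{j=1}^dl^{j-1}s_jy_j.$$
These vectors form a basis, and $\|b_l\|=O(s)$. All implied constants depend only on $Y$, $(y_j)$ and $R$. We have
$$y_j^*(u)=s_j\sum_ll^{j-1}\beta_l.\tag{9}$$
Put $\mu=\max_l|\beta_l|$. Let $k\le d$ be the largest index with $\mu\ge s_k^{-3}$, and let $k=0$ if there is none.

If $k+2\le j\le d$, then $\mu<s_{k+1}^{-3}$. So (9) gives $|y_j^*(u)|=O(s_{k+2}s_{k+1}^{-3})=O(s)$. This proves (a) for small $s$.

Assertion (b) is trivial for $k=0$, so let $k\ge1$. Let $A$ index the $k$ largest of the numbers $|\beta_l|$, and put $\mu'=\min_{l\in A}|\beta_l|$. We claim that
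$$\mu=O(\mu').\tag{10}$$
This is clear for $k=1$. Otherwise let $A'\subset A$ index the $k-1$ largest. By (9),
$$\sum_{l\in A'}l^{j-1}\beta_l=O(s_k^{-1}+\mu')\qquad(j\le k-1).$$
Inverting this Vandermonde system gives $\mu=O(s_k^{-1}+\mu')$. Since $s_k^{-1}\le s^2\mu$, (10) follows for small $s$.

Given $w$, solve
$$\sum_{l\in A}l^{j-1}\alpha_l=y_j^*(w)/s_j\qquad(j\le k).$$
Then $\alpha_l=O(s_k^{-1})$. The vector $\sum_{l\in A}\alpha_lb_l$ has the same first $k$ coordinates as $w$, so
$$\Big\|w-\sum_{l\in A}\alpha_lb_l\Big\|=O(s_{k+1}/s_k)=O(s).$$
Put $\lambda_l'=\alpha_l/\beta_l$ for $l\in A$, and $\lambda_l'=0$ otherwise. Let $\kappa=\max_l|\lambda_l'|$ and $\lambda_l=\lambda_l'+\kappa$. In the real case $\lambda_l\ge0$.

By (10), $\kappa=O(s_k^{-1}\mu^{-1})=O(s^2)$. Hence $\max_l|\lambda_l|=O(s^2)$ and
$$\sum_l|\lambda_l||\beta_l|^{1/2}=O(s_k^{-1}\mu^{-1/2})=O(s^{1/2}).$$
Finally, $\sum_l\lambda_l\beta_lb_l=\sum_{l\in A}\alpha_lb_l+\kappa u=w+O(s)$. A sufficiently small $s$, independent of $u$ and $w$, gives (b). $\square$

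### 4.3. The extension step

**Proposition 7.** *Let $(z_n,z_n^*)_{n\le r}\subset D\times F$ be a biorthogonal system, possibly empty, with projection $P$ and span $V$. Let $x_0\in D$, $f_0\in F$ and $0<\eta\le1/2$. The system extends to a biorthogonal system $(z_n,z_n^*)_{n\le r'}\subset D\times F$, with $r'>r$, such that:*

1. *$x_0\in\operatorname{span}\{z_n\}_{n\le r'}$ and $f_0\in\operatorname{span}\{z_n^*\}_{n\le r'}$.*
2. *$\|z_n\|\le1+2\eta$ and $\|z_n^*\|\le1+2\eta$ for $r<n\le r'$.*
3. *For every $x\in B_X$ there are scalars $\sigma_n$ with $|\sigma_n|\le\eta$, nonnegative in the real case, such that*
$$\Big\|x-Px-\sum_{r<n\le r'}\sigma_nz_n^*(x)z_n\Big\|\le11\operatorname{dist}(x,V)+6\eta.$$

*Proof.* Steps 1 and 2 build an auxiliary extension $(y_j,y_j^*)_{j\le d}$. Step 3 replaces it by the required one.

**Step 1: bounded pairs that approximate the remainders.** The space $D\cap\ker P=(\mathrm{Id}-P)D$ is dense in $\ker P$. Lemma 2, with $\delta=\eta$, gives a finite set $\Omega$ of nonzero vectors in this space.

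For each $w\in\Omega$ in turn, apply Lemma 5 with parameter $1/2$. Let $E$ contain $V$, $\Omega$ and all simplex vectors chosen earlier. Let $G$ contain all $z_n^*$ and all simplex functionals chosen earlier. Form the pairs
$$\big(h_i+w/\|w\|,\ \ h_i^*-h_N^*\big)\qquad(1\le i<N).$$
They are biorthogonal, and they extend the system formed so far. The average of their vectors is $w/\|w\|-h_N/(N-1)$. So, for large $N$, their span is within $\eta$ of $w$.

List all these pairs as $(y_j,y_j^*)_{j\le p}$, and write $Y_k=\operatorname{span}\{y_j\}_{j\le k}$. We have
$$\|y_j\|\|y_j^*\|\le\tfrac52\cdot3\le8\qquad(j\le p),\tag{11}$$
$$\operatorname{dist}(x-Px,Y_p)\le2\operatorname{dist}(x,V)+2\eta\qquad(x\in B_X).\tag{12}$$

**Step 2: norming functionals.** Apply Lemma 1 to $S=F\cap B_{X^*}$ and the space $V+Y_p$, obtaining a finite set $S_0$. Adjoin further pairs $(y_j,y_j^*)_{p<j\le d}$ from $D\times F$ so that the vectors of the whole system span a space containing $x_0$, and its functionals span a space containing $S_0\cup\{f_0\}$. No norm bounds are required here.

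This is the usual Markushevich procedure. Let $P'$ be the current projection. If $y=x_0-P'x_0\ne0$, adjoin $(y,f-f\circ P')$, where $f\in F$ and $f(y)=1$. If a required functional $f$ has $g=f-f\circ P'\ne0$, adjoin $(v-P'v,g)$, where $v\in D$ and $g(v)=1$.

Let $Q_k$ be the projection of $(y_j,y_j^*)_{j\le k}$, and put $Q_0=0$ and $Q=Q_d$. Since $F$ is $1$-norming,
$$\|y\|\le3\operatorname{dist}(y,V+Y_p)\qquad(y\in\ker(P+Q)).\tag{13}$$

**Step 3: the new pairs.** Apply Lemma 6 to $Y_d$ with
$$R=\max\{2\|\mathrm{Id}-P\|,\|Q_1\|,\dots,\|Q_d\|\},\qquad\gamma=\eta/(2C_\eta)\le\eta.$$
Let $b_l^*\in\operatorname{span}\{y_j^*\}_{j\le d}$ be biorthogonal to the resulting basis $(b_l)$. Thus $Qx=\sum_lb_l^*(x)b_l$.

For $l=1,\dots,d$ in turn, apply Lemma 5 with parameter $\eta$ and size $N_l\ge\|b_l^*\|/\eta$. Let $E$ contain $V+Y_d$ and the simplex vectors chosen earlier in this step. Let $G$ contain all $z_n^*$, all $y_j^*$, and the simplex functionals chosen earlier in this step. Call the resulting system $(h_{l,i},h_{l,i}^*)_{i\le N_l}$, and define
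$$z_{l,i}=h_{l,i}+b_l,\qquad z_{l,i}^*=h_{l,i}^*+b_l^*/N_l.$$
Then $z_{l,i}^*(z_{l,j})=(\delta_{ij}-1/N_l)+1/N_l=\delta_{ij}$. All pairings between different values of $l$, and all pairings with the original system, vanish.

Adjoin these pairs to $(z_n,z_n^*)_{n\le r}$ in place of the auxiliary pairs. Assertion 2 is clear. Assertion 1 follows from Step 2 and the identities
$$\sum_iz_{l,i}=N_lb_l,\qquad\sum_iz_{l,i}^*=b_l^*.\tag{14}$$

**Step 4: locating the remainder.** Let $x\in B_X$. Put $\Delta=\operatorname{dist}(x,V)$ and $\beta_l=b_l^*(x)$, and let $k$ be given by Lemma 6 for $u=Qx$. We claim that some $w\in Y_k$ with $\|w\|\le R$ satisfies
$$\|x-Px-w\|\le11\Delta+4\eta.\tag{15}$$

If $k\ge p$, take a nearest point $w\in Y_p$ to $x-Px$. Then $\|w\|\le2\|x-Px\|\le R$, and (12) gives (15).

If $k<p$, take $w=Q_kx$. Put $y=x-Px-Qx\in\ker(P+Q)$. We have $Q_{k+1}x\in Y_p$, and $\|Qx-Q_{k+1}x\|\le\eta$ by Lemma 6(a). Hence $\operatorname{dist}(y,V+Y_p)\le\Delta+\eta$, and (13) gives $\|y\|\le3\Delta+3\eta$.

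The functional $y_{k+1}^*$ vanishes on $V$, and $k+1\le p$. So (11) gives $\|y_{k+1}^*(x)y_{k+1}\|\le8\Delta$. Now (15) follows from
$$x-Px-w=y+(Qx-Q_{k+1}x)+y_{k+1}^*(x)y_{k+1}.$$

**Step 5: producing $w$ from the terms of $x$.** Put $a_{l,i}=z_{l,i}^*(x)$. Then $|a_{l,i}|\le2$, and $\sum_ia_{l,i}=\beta_l$ by (14). There are scalars $\tau_{l,i}$ with $|\tau_{l,i}|\le1$, nonnegative in the real case, such that
$$\sum_i\tau_{l,i}a_{l,i}=\beta_l,\qquad\sum_i|\tau_{l,i}a_{l,i}|=|\beta_l|.$$
If $\beta_l=0$, take all of them to be zero. Otherwise, in the real case, discard the terms whose sign differs from that of $\beta_l$ and scale down the rest. In the complex case, arrange that $\tau_{l,i}a_{l,i}=\beta_l|a_{l,i}|/\sum_j|a_{l,j}|$.

It follows that $\sum_i|\tau_{l,i}a_{l,i}|^2\le2|\beta_l|$. By Lemma 5(3),
$$\Big\|\sum_i\tau_{l,i}a_{l,i}z_{l,i}-\beta_lb_l\Big\|=\Big\|\sum_i\tau_{l,i}a_{l,i}h_{l,i}\Big\|\le C_\eta(2|\beta_l|)^{1/2}.$$
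Take $(\lambda_l)$ from Lemma 6(b) for the vector $w$, and put $\sigma_{l,i}=\lambda_l\tau_{l,i}$. Then $|\sigma_{l,i}|\le\eta$, these scalars are nonnegative in the real case, and
$$\Big\|w-\sum_{l,i}\sigma_{l,i}z_{l,i}^*(x)z_{l,i}\Big\|\le\gamma+\sqrt2\,C_\eta\sum_l|\lambda_l||\beta_l|^{1/2}\le\gamma+\sqrt2\,C_\eta\gamma\le2\eta.$$
Together with (15), this proves assertion 3. $\square$

### 4.4. Conclusion

*Proof of Theorem B.* Start with the empty system. At stage $m\ge0$, apply Proposition 7 with $x_0=x_{m+1}$, $f_0=x_{m+1}^*$ and $\eta=\varepsilon_m/8$. Let $r_{m+1}$ be the new length.

The resulting infinite system has spans exactly $D$ and $F$, so it is an M-basis. The pairs added at stage $m$ satisfy
$$\|z_n\|\|z_n^*\|\le(1+2\eta)^2\le1+\varepsilon_m.$$
Rescale each pair so that $\|z_n\|=1$. This leaves the terms $z_n^*(x)z_n$ unchanged. Assertion 3 follows from Proposition 7 by homogeneity. Its right-hand side tends to $0$, so the basis is strong. $\square$

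*Proof of Corollary C.* Choose a countable $1$-norming subset of $B_{X^*}$, and make it norm dense in $B_{X^*}$ if $X^*$ is separable. The Markushevich procedure gives an M-basis whose functionals span the same space as this set (see [HR, §2]). Apply Theorem B with all $\varepsilon_m\le\varepsilon$.

Suppose $X$ is real. The multipliers in Theorem B(3) lie in $[0,1]$, so each approximant is a convex combination of finite subsums.

For the Steinitz property, put $t_n=z_n^*(x)f(z_n)$. The sequence $(z_n^*)$ is bounded and tends to zero pointwise on the dense subspace $D$, so $t_n\to0$. By Theorem B(3),
$$f(x)=\lim_m\Big(\sum_{n\le r_m}t_n+\sum_{r_m<n\le r_{m+1}}\sigma_nt_n\Big),\qquad0\le\sigma_n\le1.$$
If $\sum|t_n|<\infty$, this gives $f(x)=\sum t_n$. Otherwise, since the limit is finite, the positive and negative parts of $(t_n)$ both have infinite sum. Riemann's rearrangement theorem then gives a rearrangement converging to $f(x)$. $\square$

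## References

- **[DJT]** J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
- **[DL]** W. J. Davis, J. Lindenstrauss, On total nonnorming subspaces, *Proc. Amer. Math. Soc.* 31 (1972).
- **[HR]** P. Hájek, T. Russo, Norming Markushevich bases: recent results and open problems, arXiv:2402.18442.
- **[LT]** J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.
- **[OP]** R. I. Ovsepian, A. Pełczyński, On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$, *Studia Math.* 54 (1975).
- **[P]** A. Pełczyński, All separable Banach spaces admit for every ε>0 fundamental total and bounded by 1+ε biorthogonal sequences, *Studia Math.* 55 (1976).
- **[Pl]** A. N. Plichko, M-bases in separable and reflexive Banach spaces, *Ukrain. Mat. Zh.* 29 (1977).
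- **[T90]** P. Terenzi, Every norming M-basis of a separable Banach space has a block perturbation which is norming strong M-basis, *Extracta Math.* (1990).
- **[T94]** P. Terenzi, Every separable Banach space has a bounded strong norming biorthogonal sequence which is also a Steinitz basis, *Studia Math.* 111 (1994), 207–222.
- **[T98]** P. Terenzi, A positive answer to the basis problem, *Israel J. Math.* 104 (1998).
- **[T06]** P. Terenzi, Every separable Banach space has a basis with uniformly controlled permutations, *Dissertationes Math.* 439 (2006).
- **[Ts]** A. Tselishchev, Almost Auerbach, Markushevich and Schauder bases in Hilbert and Banach spaces, arXiv:2406.16467.
- **[V99]** R. Vershynin, On $(1+\varepsilon_n)$-bounded M-bases, *Russian Math. (Iz. VUZ)* 43 (1999).
- **[V00]** R. Vershynin, On constructions of strong and uniformly minimal M-bases in Banach spaces, *Arch. Math.* 74 (2000); arXiv:math/9804066.
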